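# How far from a tree can a cop-win graph be when the robber is faster?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cop of speed $s'$ and capture radius $\rho$ chases a robber of speed $s>s'$. We prove that the largest Gromov hyperbolicity of a cop-win graph is
$$\Theta\!\left(\frac{ss'}{s-s'}+\frac{\rho\,s^2}{(s-s')^2}\right),$$
with absolute constants, for all values of the three parameters. Planar graphs of maximum degree at most five attain this order. For $\rho=0$, $s'=s-1$ and large $s$, the maximum lies between $0.34s^2$ and $2.78s^2$. This answers a question of Chalopin, Chepoi, Papasoglu and Pecatte, who proved the upper bound $64s^2$ and asked whether quadratic growth occurs.

## 1. Introduction

Graphs are connected, and $d$ is the graph distance. The *hyperbolicity* $\delta(G)$ is the least $\delta\in[0,\infty]$ such that, for any four vertices, the two largest of
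$$d(u,v)+d(x,y),\qquad d(u,x)+d(v,y),\qquad d(u,y)+d(v,x)$$
differ by at most $2\delta$.

Fix integers $1\le s'<s$ and $\rho\ge0$, allowing also $s=\infty$. Put $\Delta=s-s'$. In the *$(s,s',\rho)$-game*, the cop and then the robber choose vertices. They then move alternately, cop first. The cop moves along a walk of length at most $s'$, and the robber along a walk of length at most $s$. The robber is captured if he is ever within distance $\rho$ of the cop, including during his own move. A graph is *cop-win* if the cop can force capture.

For $\rho=0$ this is the game of Chalopin, Chepoi, Nisse and Vaxès [CCNV], whose finite cop-win graphs form the class $\mathcal{CWFR}(s,s')$. Capture radii were introduced in [BC], and are combined with speeds in [LMR].

### Previous results

Write $B_r(v,G)$, or $B_r(v)$, for the ball of radius $r$ about $v$. A finite graph is *$(s,s')$-dismantlable* if its vertices can be ordered $v_1,\dots,v_n$ so that for every $i<n$ there is $j>i$ with
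$$B_s(v_i,G-v_j)\cap\{v_i,\dots,v_n\}\subseteq B_{s'}(v_j,G).$$
It is *$(s,s')^*$-dismantlable* if this holds with the larger ball $B_s(v_i,G)$ on the left.

**Theorem A** ([CCNV, Theorem 1]). *A finite graph belongs to $\mathcal{CWFR}(s,s')$ if and only if it is $(s,s')$-dismantlable.*

The following is known about the geometry of these graphs.

* [CCNV] showed that finite $\delta$-hyperbolic graphs lie in $\mathcal{CWFR}(2r,r+2\delta)$. It also showed that graphs in $\mathcal{CWFR}(s,s')$ are $(s-1)$-hyperbolic when $s\ge2s'$, and conjectured a bound depending only on $s$ whenever $s'<s$.
* Chalopin, Chepoi, Papasoglu and Pecatte [CCPP] proved the conjecture with $\delta\le64s^2$. Under the stronger hypothesis of $(s,s')^*$-dismantlability they obtained $\delta\le16(s+s')\lceil (s+s')/\Delta\rceil+\frac12$. For weakly modular graphs they obtained $\delta\le184s$. They left open whether finite $(s,s-1)$-dismantlable graphs can have hyperbolicity quadratic in $s$. To my knowledge these are the best previous general bounds, and the question has remained open.
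* For positive capture radius, Esperet, Gahlawat and Giocanti [EGG], and independently Appenzeller and Klinge [AK], proved that graphs of strong cop number one are hyperbolic. In their game the robber chooses his own speed. In the proof in [EGG] he is 100 times as fast as the cop.

### New results

Define
$$M=M(s,s',\rho)=\frac{ss'}{\Delta}+\frac{\rho s^2}{\Delta^2},\qquad M(\infty,s',\rho)=s'+\rho .$$
Let $H(s,s',\rho)$ be the supremum of $\delta(G)$ over finite cop-win graphs of the $(s,s',\rho)$-game.

**Theorem 1.** *For all $1\le s'<s\le\infty$ and $\rho\ge0$, we have $H(s,s',\rho)=\Theta(M)$. More precisely:*

*(a) If a finite or infinite graph has $\delta(G)>112M$, the robber can evade capture forever while staying on one finite closed walk.*

*(b) There is a finite planar cop-win graph of maximum degree at most $5$ with $\delta(G)\ge10^{-7}M$.*

The constants in Theorem 1 are not optimized. For the original game we obtain much closer ones.

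**Theorem 2.** *For all $1\le s'<s<\infty$,*
$$H(s,s',0)\le 4\ln2\cdot\frac{s^2}{s-s'} .$$
*As $(s-s')/s\to0$,*
$$H(s,s',0)\ge\Big(\frac{\ln 2}{2}-o(1)\Big)\frac{s^2}{s-s'},$$
*and this lower bound is achieved by $(s,s')^*$-dismantlable graphs. In particular, $0.34s^2\le H(s,s-1,0)\le2.78s^2$ for all large $s$.*

Thus quadratic hyperbolicity does occur. Moreover, the bound $O(s^2/\Delta)$ holds for every graph in $\mathcal{CWFR}(s,s')$, without the starred hypothesis. Theorem 1(a) also shows that, in a non-hyperbolic graph, a speed advantage of one edge per move lets the robber survive in a bounded region against any capture radius. We do not determine the exact asymptotic constant in Theorem 2, where a factor of 8 remains.

Sections 2 and 3 prove the upper bounds, and Sections 4–6 prove the lower bounds. Theorem A is the only earlier result on these games that we use.

## 2. Local shortcuts force hyperbolicity

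We regard closed walks cyclically. An *$(L,\alpha)$-shortcut* of a closed walk is a subwalk, possibly the whole walk, that has length $T$ with $0<T\le2L$ and whose ends are at distance at most $\alpha T$.

**Proposition 3.** *Let $L>0$ and $\frac12\le\alpha<1$. If every closed walk of positive length in $G$ has an $(L,\alpha)$-shortcut, then*
$$\delta(G)\le4\ln 2\cdot\frac{L}{1-\alpha}.$$

Repeatedly shortening a closed walk is Dehn's algorithm, and is also the first step in [CCPP]. Instead of counting the faces of a filling, we follow an exponentially weighted length under a Lipschitz map to the plane. Lipschitz maps to the plane are used in a related setting by Wenger [W].

*Proof.* Put
$$\theta=\frac{1-\alpha}{1+\alpha},\qquad \lambda=\frac{4(1-\alpha)}{(1+\alpha)^2L}.$$
Take four vertices $v_1,\dots,v_4$, with indices modulo 4, and write $d_{ij}=d(v_i,v_j)$. Label them so that $S=d_{13}+d_{24}$ is the largest distance sum. Set
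$$\xi=\tfrac12(S-d_{14}-d_{23}),\qquad \eta=\tfrac12(S-d_{12}-d_{34}),\qquad \mu=\min(\xi,\eta).$$
We must bound $\mu$. We will show that
$$4e^{-\lambda\mu/2}\ge1-\theta^2. \tag{1}$$

This suffices. Indeed, (1) gives $\mu\le f(\alpha)L/(1-\alpha)$, where
$$f(\alpha)=\frac{(1+\alpha)^2}{2}\ln\frac{(1+\alpha)^2}{\alpha}.$$
On $[\frac12,1]$ we have $f'(\alpha)=(1+\alpha)\big(\ln\frac{(1+\alpha)^2}{\alpha}-\frac{1-\alpha}{2\alpha}\big)>0$, so $f(\alpha)\le f(1)=4\ln2$.

Suppose that (1) fails. In particular, $\mu>0$.

**Step 1: a map to the plane.** Let $\|\cdot\|$ be the $\ell_1$ norm on $\mathbb R^2$. We use the standard rectilinear realization of a four-point metric. Put $a_i=\frac12(d_{i-1,i}+d_{i,i+1}-d_{i-1,i+1})\ge0$ and
$$p_1=(-\tfrac\xi2-a_1,-\tfrac\eta2),\quad p_2=(\tfrac\xi2,-\tfrac\eta2-a_2),\quad p_3=(\tfrac\xi2+a_3,\tfrac\eta2),\quad p_4=(-\tfrac\xi2,\tfrac\eta2+a_4).$$
Substitution gives $\|p_i-p_j\|=d_{ij}$.

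We have $\|(x,y)\|=\max(|x+y|,|x-y|)$, and real-valued 1-Lipschitz functions extend from subsets of metric spaces. Hence $v_i\mapsto p_i$ extends to a 1-Lipschitz map $F:V(G)\to\mathbb R^2$. Extend $F$ affinely over the edges. For a walk $\gamma$, parametrized at unit speed, define
$$W(\gamma)=\int w(\gamma(t))\,dt,\qquad\text{where } w(z)=e^{-\lambda\|F(z)\|}.$$

Let $\gamma_0$ be the closed walk formed by geodesics from $v_i$ to $v_{i+1}$. Their images are $\ell_1$-geodesics, so they are monotone in both coordinates. They therefore lie, in order, in the half-planes
$$y\le-\eta/2,\qquad x\ge\xi/2,\qquad y\ge\eta/2,\qquad x\le-\xi/2.$$
A linear homotopy within these half-planes shows that $F\circ\gamma_0$ winds once around every point of the open rectangle $\Omega=\{|x|<\xi/2,\ |y|<\eta/2\}$.

At time $t$ on the first geodesic,
$$\|F\|\ge\max\big(\|p_1\|-t,\ \|p_2\|-(d_{12}-t)\big)=\tfrac\eta2+|t-a_1-\tfrac\xi2|.$$
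So this geodesic contributes at most $2e^{-\lambda\mu/2}/\lambda$ to $W(\gamma_0)$. The other three are treated in the same way. Hence
$$\tfrac\lambda2W(\gamma_0)\le4e^{-\lambda\mu/2}<1-\theta^2. \tag{2}$$

**Step 2: shortcuts do not increase $W$.** Starting from $\gamma_0$, repeatedly replace a shortcut by a geodesic with the same ends. The length decreases each time, so we obtain closed walks $\gamma_0,\gamma_1,\dots,\gamma_n$, where $\gamma_n$ is a single vertex.

Consider a replaced subwalk of length $2t\le2L$ with ends $u,v$. The function $\ln w$ is $\lambda$-Lipschitz. Splitting the old and new subwalks at their midpoints gives
$$W(\text{old})\ge(w(u)+w(v))\frac{1-e^{-\lambda t}}\lambda,\qquad W(\text{new})\le(w(u)+w(v))\frac{e^{\lambda\alpha t}-1}\lambda .$$
Since $\cosh z\le e^{z^2/2}$ and $t\le L$,
$$e^{\lambda\alpha t}+e^{-\lambda t}\le2\exp\Big(-\frac{\lambda(1-\alpha)t}2+\frac{\lambda^2(1+\alpha)^2t^2}8\Big)\le2 .$$
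Thus $W(\gamma_i)\le W(\gamma_0)$ for all $i$. This step holds for any 1-Lipschitz map $F$.

**Step 3: the walk cannot unwind.** Let $X,Y$ be independent random variables with density $\frac\lambda2e^{-\lambda|t|}$. Since $e^{-\lambda\mu/2}<\frac14$, each of the points $(X,0)$ and $(0,Y)$ lies in $\Omega$ with probability greater than $\frac34$.

Translate $F$ and $\Omega$ by a small generic vector. These probability bounds and the strict bound on $W(\gamma_0)$ in (2) are preserved. We may therefore assume that no vertex of any $\gamma_i$ maps to a coordinate axis.

For a point $p$ off the curve $F\circ\gamma_i$, let $\sigma_i(p)$ be $1$ if the winding number about $p$ is even, and $-1$ if it is odd. Put
$$P_i=\mathbb E\,\sigma_i(X,0),\qquad Q_i=\mathbb E\,\sigma_i(0,Y).$$
Then $P_0+Q_0<0$ and $P_n+Q_n=2$.

Consider the random path made of the two segments $(X,0)\to(X,Y)\to(0,Y)$. A fixed number $y\ne0$ lies between $0$ and $Y$ with probability $\frac12e^{-\lambda|y|}$. So the vertical segment meets a given line segment of $F\circ\gamma_i$ with probability $\frac\lambda4\int e^{-\lambda(|x|+|y|)}|dx|$, integrated over that line segment. For the horizontal segment, replace $|dx|$ by $|dy|$.

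As $F$ is 1-Lipschitz, the random path meets $F\circ\gamma_i$ with probability at most $\frac\lambda4W(\gamma_i)$. When it does not, its two ends have the same winding number. By independence,
$$P_iQ_i=\mathbb E[\sigma_i(X,0)\sigma_i(0,Y)]\ge1-\tfrac\lambda2W(\gamma_i)>\theta^2 .$$
Therefore $|P_i+Q_i|>2\theta$ for every $i$.

The walks $\gamma_i$ and $\gamma_{i+1}$ differ by a closed walk of length at most $2(1+\alpha)L$. Its image lies in an axis-parallel box whose width and height sum to at most $(1+\alpha)L$. Outside that box, $\sigma_i=\sigma_{i+1}$. The densities of $X$ and $Y$ are at most $\lambda/2$, so
$$|P_{i+1}-P_i|+|Q_{i+1}-Q_i|\le\lambda(1+\alpha)L=4\theta .$$
Hence $P_i+Q_i$ never changes sign, a contradiction. ∎

## 3. The robber's strategy

**Lemma 4.** *Let $s'<s\le2s'$. Put*
$$k=1+\lceil4\rho/\Delta\rceil,\qquad L=ks+2\rho,\qquad \alpha=\begin{cases}s'/s&\text{if }\rho=0,\\ (s+s')/(2s)&\text{if }\rho>0.\end{cases}$$
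*If a closed walk $\gamma$ of positive length has no $(L,\alpha)$-shortcut, the robber can evade capture forever on $\gamma$.*

*Proof.* Note that $\alpha\ge s'/s\ge\frac12$. The length of $\gamma$ exceeds $2L$, since otherwise the whole walk would be a shortcut. Index $\gamma$ periodically by $\mathbb Z$.

For a vertex $u$, an index $i$ and a sign $\pm$, call an integer $t\in[0,ks]$ a *threat* to $(u,i,\pm)$ if
$$d(u,\gamma(i\pm t))\le\rho+s'\lfloor t/s\rfloor .$$
Call the triple *safe* if it has no threat.

*Claim 1. For every $u$, some triple $(u,i,\pm)$ is safe.*

Suppose not. Choose $i$ with $\gamma(i)\ne u$. Take a threat $t_-$ to $(u,i,-)$ and a threat $t_+$ to $(u,i+4\rho,+)$. The subwalk from index $i-t_-$ to index $i+4\rho+t_+$ has length $T=t_-+4\rho+t_+\le2L$. This length is positive, because $t_->0$ when $\rho=0$. Its ends are at distance at most $2\rho+(s'/s)(t_-+t_+)\le\alpha T$. So it is a shortcut, a contradiction.

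*Claim 2. If $(u,i,\pm)$ is safe, $j=i\pm s$ and $d(u,u')\le s'$, then $(u',j,+)$ or $(u',j,-)$ is safe.*

By symmetry, assume the sign is $+$. For $0\le t\le(k-1)s$,
$$d(u',\gamma(j+t))\ge d(u,\gamma(i+s+t))-s'>\rho+s'\lfloor t/s\rfloor .$$
If both new triples have threats, say $t_+$ and $t_-$, it follows that $t_+>(k-1)s$. The subwalk from $j-t_-$ to $j+t_+$ then has length $T$ with $(k-1)s<T\le2L$. Its ends are at distance at most $2\rho+(s'/s)T$. This equals $\alpha T$ when $\rho=0$. It is at most $\alpha T$ when $\rho>0$, because then $(\alpha-s'/s)T\ge\Delta(k-1)/2\ge2\rho$. Again we have a shortcut, a contradiction.

If the cop starts at $u$, the robber chooses a safe triple $(u,i,\pm)$ and starts at $\gamma(i\pm s)$. After each cop move, Claim 2 gives a safe direction at the robber's position, and he runs $s$ steps in that direction. By the definition of safety, he is always at distance greater than $\rho$ from the cop. ∎

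**Proof of Theorem 1(a) and the upper bound in Theorem 2.** First let $s\le2s'$. By Proposition 3 and Lemma 4, the robber wins on a closed walk whenever $\delta(G)>4\ln2\cdot L/(1-\alpha)$.

For $\rho=0$, this threshold equals $4\ln2\cdot s^2/\Delta$, which is at most $28M$. For $\rho>0$, we have $1-\alpha=\Delta/(2s)$. Also $L\le2s+5\rho s/\Delta$, because $s\ge2\Delta$. The threshold is then at most
$$8\ln2\Big(\frac{2s^2}\Delta+\frac{5\rho s^2}{\Delta^2}\Big)\le28M .$$

If $s>2s'$, the robber restricts himself to speed $2s'$. His threshold is at most $28(2s'+4\rho)\le112M(s,s',\rho)$, since $M(s,s',\rho)\ge s'+\rho$. For $\rho=0$, the threshold is $4\ln2\cdot4s'$, and $4s'\le s^2/(s-s')$. ∎

## 4. Layered graphs

In both constructions, every vertex has a *level* in $\{0,1,2,\dots\}$, and the levels of adjacent vertices differ by at most one. Horizontal movement is faster at larger levels, so the cop can make up for his lower speed by staying at a larger level than the robber.

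Let $0<r_0\le r_1\le\cdots$. Give a step between levels $j$ and $j'$, where $|j-j'|\le1$, the *weight* $r_{\min(j,j')}$. For $|a-b|\le\ell$, define
$$R_\ell(a,b)=\sum_{t=0}^{\ell-1}r_{\min(b+t,\ a+\ell-1-t)}. \tag{3}$$
Any sequence of at most $\ell$ steps from level $b$ to level $a$ has total weight at most $R_\ell(a,b)$. Indeed, step number $t+1$ starts at a level at most $b+t$ and ends at a level at most $a+\ell-1-t$. The terms of (3) are exactly the weights of the steps of the sequence
$$j_t=\min(b+t,\ a+\ell-t),\qquad 0\le t\le\ell. \tag{4}$$
This sequence rises to $\lfloor(a+b+\ell)/2\rfloor$, repeats that value once if $a+b+\ell$ is odd, and then falls.

A *truncation* of a layered graph $\Gamma$ is a finite induced subgraph $G$, together with an integer $J$ and a nonexpansive retraction $\pi:\Gamma\to G$, such that:

* $\pi$ maps level $j$ to level $\min(j,J)$;
* level $J$ of $G$ is a clique.

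Being a retract, $G$ is isometric in $\Gamma$.

**Lemma 5.** *Suppose that for every vertex $v$ of $\Gamma$, say of level $a$, there is a vertex $u$ of larger level such that all vertices of $B_s(v)$ of level at least $a$ lie in $B_{s'}(u)$. Then every truncation of $\Gamma$ is $(s,s')^*$-dismantlable, and hence belongs to $\mathcal{CWFR}(s,s')$.*

*Proof.* Order the vertices of the truncation by increasing level. For a vertex $v$ of level less than $J$, the later vertex $\pi(u)$ satisfies the required inclusion. For vertices of level $J$, the last vertex does. The final assertion follows from Theorem A. ∎

## 5. The lower bound in Theorem 2

This construction is a variant of the combinatorial horoballs of Groves and Manning [GM], with diagonal edges and a very small growth rate.

Fix $\kappa>0$. Choose a rational $q=e^\varepsilon$ with
$$(4+\kappa)\Delta/s^2\le\varepsilon\le(4+2\kappa)\Delta/s^2 .$$
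As $\Delta/s\to0$, we have
$$\ln\cosh(\varepsilon s'/2)=(1+o(1))\frac{\varepsilon^2s^2}8\ge\Big(1+\frac\kappa4-o(1)\Big)\frac{\varepsilon\Delta}2,$$
while $\ln\cosh(\varepsilon/2)=o(\varepsilon\Delta)$. So, for sufficiently small $\Delta/s$, we have $s\le2s'$ and $\cosh(\varepsilon s'/2)\ge e^{\varepsilon\Delta/2}\cosh(\varepsilon/2)$. The latter is equivalent to
$$q^{s'}+1\ge2q^{s/2}\cosh(\varepsilon/2). \tag{5}$$

Take $J$ large. Choose $K>0$ so that $r_j=Kq^j$ is an even integer for every $j\le J$. Let $Z$ be a cycle of length $2r_J$. The graph $\Gamma$ has vertices $(z,j)$, for $z\in Z$ and $j\ge0$. Distinct vertices $(z,j)$ and $(z',j')$ are adjacent if
$$|j-j'|\le1\quad\text{and}\quad d_Z(z,z')\le r_{\min(j,j')}.$$
Level $J$ is a clique, and $(z,j)\mapsto(z,\min(j,J))$ defines a truncation $G$.

Each $r_j$ is either an integer or larger than the diameter of $Z$. Therefore (3) and (4) give
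$$d((z,a),(z',b))\le\ell\iff |a-b|\le\ell\ \text{ and }\ d_Z(z,z')\le R_\ell(a,b). \tag{6}$$
Put $g(n)=q^{\lfloor n/2\rfloor}+q^{\lceil n/2\rceil}$. Summing the geometric series along (4) gives
$$R_\ell(a,b)=\frac K{q-1}\big(g(a+b+\ell)-q^a-q^b\big).$$
We also have
$$2q^{n/2}\le g(n)\le2q^{n/2}\cosh(\varepsilon/2)\le2q^{(n+1)/2}. \tag{7}$$

**Dismantlability.** For $v=(z,a)$, take $u=(z,a+s')$. Let $a\le b\le a+s$. Then $|b-(a+s')|\le s'$. By (7),
$$\frac{q-1}K\big(R_{s'}(a+s',b)-R_s(a,b)\big)\ge2q^{(a+b)/2}\big(q^{s'}-q^{s/2}\cosh(\varepsilon/2)\big)-q^a(q^{s'}-1).$$
By (5), the right side is at least $(q^{(a+b)/2}-q^a)(q^{s'}-1)\ge0$. So (6) gives the hypothesis of Lemma 5, and $G$ is $(s,s')^*$-dismantlable.

**Hyperbolicity.** Let $\ell(y)$ be the distance between two vertices of level $0$ whose distance in $Z$ is $y$. By (6), it is the least $\ell$ with $g(\ell)\ge2+(q-1)y/K$. By (7),
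$$\Big|\ell(y)-\frac2\varepsilon\ln\Big(1+\frac{(q-1)y}{2K}\Big)\Big|\le1 .$$
Four equally spaced vertices of level $0$ have distance sums $2\ell(r_J)$, $2\ell(r_J/2)$ and $2\ell(r_J/2)$. Since $r_J/K=q^J\to\infty$, for large $J$ we get
$$\delta(G)\ge\ell(r_J)-\ell(r_J/2)\ge\frac{2\ln2}\varepsilon-3\ge\frac{\ln2}{2+\kappa}\cdot\frac{s^2}\Delta-3 .$$
As $\kappa>0$ was arbitrary and $s^2/\Delta\to\infty$, Theorem 2 follows. ∎

## 6. Planar examples

### 6.1 Brick graphs

Fix an integer $m\ge100$ and a rational $q\in(1,1.1]$. Put $r_j=q^{\lfloor j/m\rfloor}$. Call the levels $m,2m,3m,\dots$ *seams*. Define the *cells* of level $j$ as follows.

* If $j$ is not a seam, they are the open intervals of length $2r_j$ with midpoints in $r_j(j+2\mathbb Z)$.
* If $j$ is a seam, they are the nonempty intersections of a cell of level $j-1$ with a cell of level $j+1$.

The cells of level $j$ have rational endpoints and length at most $2r_j$, and their closures tile $\mathbb R$. The vertices of $\Gamma(m,q)$ are the cells, labelled by their levels. Two cells are adjacent if they intersect and have consecutive levels. Write $x(v)$ for the midpoint of the cell $v$.

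Place a cell $v$ of level $j$ at the point $(x(v),j)$ and draw edges straight. Intersections between two tilings respect the left-to-right order, so this drawing is planar.

A seam cell has exactly two neighbours and is contained in both. Any other cell has at most two neighbours in the next level. Since $q<2$, it has at most three in the previous level. So the maximum degree is at most $5$.

An edge between levels $j$ and $j+1$ changes $x$ by at most $r_j$. Thus, for cells $v,w$ of levels $a,b$,
$$d(v,w)\le\ell\implies|x(v)-x(w)|\le R_\ell(a,b). \tag{8}$$

**Every finite set of cells lies in a truncation.** Take a large irrational $\Lambda$, and then a large even non-seam level $J$ with $r_J>\Lambda$. Keep the cells of level at most $J$ that meet $[-\Lambda,\Lambda]$. Exactly one of them has level $J$.

For irrational $y$, let $[y]_j$ be the cell of level $j$ containing $y$. Let $\bar y$ be the point of $[-\Lambda,\Lambda]$ nearest to $y$. Then $\pi([y]_j)=[\bar y]_{\min(j,J)}$ is well defined and fixes the retained cells. It is nonexpansive because adjacent cells share an irrational point. The paths $[y]_j,[y]_{j+1},\dots,[y]_J$ show that these truncations, and hence $\Gamma(m,q)$, are connected.

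Call a step between consecutive levels *regular* if neither level is a seam.

**Lemma 6.** *Let $j_0,\dots,j_n$ be levels with $|j_i-j_{i-1}|=1$, and let $S$ be the total weight of the regular steps. Let $v$ have level $j_0$. Every cell of level $j_n$ whose closure meets $[x(v)-S,x(v)+S]$ is within distance $n$ of $v$.*

*Proof.* Consider walks from $v$ that follow the given levels. By induction, the closures of the cells reachable after $i$ steps form an interval $I_i$. Indeed, the cells reachable at the next step are exactly those overlapping $I_i$ in positive length. In particular, $I_{i+1}\supseteq I_i$.

In a regular step, the two tilings differ by a translation of half a cell. The interval then grows at each end by the weight of the step. So the interior of $I_n$ contains $[x(v)-S,x(v)+S]$, and the lemma follows. ∎

Let $R^-_\ell(a,b)$ be the sum (3) with its nine largest terms deleted.

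**Lemma 7.** *Let $v,w$ have levels $a,b$, and let $\max(9,|a-b|)\le\ell\le2m$. If $|x(v)-x(w)|\le R^-_\ell(a,b)$, then $d(v,w)\le\ell$. In particular, this holds if $|x(v)-x(w)|\le(\ell-9)r_{\min(a,b)}$.*

*Proof.* Take the sequence (4) and delete its stationary step, if there is one. Its two monotone parts have at most $2m$ steps in total, so it visits seams at most four times. Hence at most eight steps are not regular. Apply Lemma 6. ∎

**Lemma 8.** *Some truncation $G$ of $\Gamma(m,q)$ satisfies $\delta(G)\ge \dfrac{m}{13(q-1)}$.*

*Proof.* Let $h=\lfloor m/(2(q-1))\rfloor\ge500$. For $j\le2h$, we have $r_j\le q^{1/(q-1)}<3$. Choose cells $u,u'$ of levels $0,2h$ whose closures contain $0$. Choose cells $w_\pm$ of level $h$ whose closures contain $\pm h/2$.

A monotone sequence of $h$ steps has at most $2(h/m+1)\le h/4$ non-regular steps. Its regular steps therefore have total weight at least $3h/4\ge h/2+3$. By Lemma 6 and the differences in level,
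$$d(u,w_\pm)=d(u',w_\pm)=h,\qquad d(u,u')=2h.$$

Also $|x(w_+)-x(w_-)|\ge h-6$, and a walk of length at most $h$ from $w_+$ stays in levels at most $2h$. Hence $d(w_+,w_-)\ge(h-6)/3$. Any truncation containing these four cells has hyperbolicity at least $(h-6)/6\ge m/(13(q-1))$. ∎

In Sections 6.2 and 6.3, assume that $s$ is finite and $s\ge1100\Delta$, and put
$$q=1+110\Delta/s\le1.1 .$$
For the value of $m$ chosen in each case, let $G$ be the truncation given by Lemma 8. Thus
$$\delta(G)\ge\frac{ms}{1430\,\Delta}. \tag{9}$$

### 6.2 Small capture radius: $\rho<400\Delta$

Take $m=\lceil s/2\rceil$. Since $M\le401s^2/\Delta$, (9) gives $\delta(G)\ge10^{-7}M$. We verify the hypothesis of Lemma 5, which shows that the cop wins even with capture radius zero.

Let $v$ have level $a$. Choose $u$ of level $a+s'$ whose closure contains $x(v)$. Let $w\in B_s(v)$ have level $b\ge a$. Then $|b-(a+s')|\le s'$. The terms of $R_s(a,b)$ and $R_{s'}(a+s',b)$ are, respectively,
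$$o_t=r_{\min(b+t,\ a+s-1-t)}\quad(0\le t<s),\qquad n_t=r_{\min(b+t,\ a+2s'-1-t)}\quad(0\le t<s').$$
All these terms lie between $r_a$ and $q^4r_a\le2r_a$. Likewise, $|x(u)-x(v)|\le r_{a+s'}\le2r_a$.

Since $2s'\ge s$, we have $n_t\ge o_t$ for all $t<s'$. If $3s/4\le t<s'$, the index of $n_t$ is at least $a+t$, while the index of $o_t$ is at most $a+s-1-t$. These indices differ by at least $s/2+1\ge m$, so $n_t-o_t\ge(q-1)r_a$. There are at least $s/4-\Delta-1\ge s/5$ such values of $t$.

Subtracting the $\Delta$ unmatched terms $o_t$ and the nine deleted terms gives
$$R^-_{s'}(a+s',b)-R_s(a,b)\ge\Big(\frac{(q-1)s}5-2(\Delta+9)\Big)r_a=(20\Delta-18)r_a\ge2r_a .$$
By (8), $|x(u)-x(w)|\le2r_a+R_s(a,b)\le R^-_{s'}(a+s',b)$. Lemma 7 gives $d(u,w)\le s'$, as required.

### 6.3 Large capture radius: $\rho\ge400\Delta$

Put $k=\lfloor\rho/(56\Delta)\rfloor$ and $m=ks'$. Then $k\ge7$ and $k\ge\rho/(64\Delta)$, so $m\ge s$ and $m\ge\rho$. Since $M\le2\rho s^2/\Delta^2$, (9) gives
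$$\delta(G)\ge10^{-5}\rho s^2/\Delta^2\ge10^{-7}M.$$

It remains to show that the cop wins on $G$. Between seams he will lose $O(\Delta)$ per round, which his capture radius absorbs. At each seam he will wait until he has recovered the loss.

We let the cop move in $\Gamma(m,q)$ while the robber stays in $G$. The actual cop follows the image under $\pi$. This preserves both legal moves and capture.

Let $c$ be the cop's level, and let $E=|x(\text{cop})-x(\text{robber})|$ be the *gap*. Call a position, with the robber to move, *good* if
$$\text{the robber's level is at most }c\quad\text{and}\quad E\le\rho r_c/4 .$$
The cop starts at a seam $c\ge J$, in a cell whose closure contains $0$. He chooses $c$ so large that $|x(w)|\le r_c$ for all $w\in G$, and he passes his first move. The resulting position is good.

Suppose that, from a good position, the robber moves to a cell of level $b$.

**Case 1: $b\ge c-s$.** We have $|b-c|\le s\le s'+\rho\le2m$. Since $s\le m$, every step of the robber's move has weight at most $qr_c$, and $r_c\le q\,r_{\min(b,c)}$. The gap is therefore now at most $q(\rho/4+qs)\,r_{\min(b,c)}$. Moreover,
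$$q(\rho/4+qs)\le0.275\rho+s+231\Delta\le s'+\rho-9 .$$
By Lemma 7, the players are within distance $s'+\rho$. The cop captures the robber on his next move.

**Case 2: $b<c-s$.** The robber's whole move took place at levels less than $c$. So he increased the gap by at most $s\,r_{c-1}$.

The cop can now move to either level $c'\in\{c,c-s'\}$ as follows. Among the real numbers within $(s'-10)r_{c'}$ of $x(\text{cop})$, he takes the one nearest to $x(\text{robber})$. He moves to a cell of level $c'$ whose closure contains that number. This changes $x(\text{cop})$ by at most $(s'-9)r_{c'}$, so the move is legal by Lemma 7. Afterwards the robber's level is less than $c'$, and the new gap satisfies
$$E'\le\max\big\{r_{c'},\ E+s\,r_{c-1}-(s'-11)r_{c'}\big\}. \tag{10}$$

As long as Case 2 occurs, the cop alternates between two phases.

*Waiting.* At a seam $c$, he takes $c'=c$. Here $r_c=qr_{c-1}$ and
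$$q(s'-11)\ge q(s-12\Delta)\ge s+1 .$$
So (10) gives $E'\le\max(r_c,E-1)$. The position stays good, and after finitely many rounds $E\le r_c$.

*Advancing.* Once $E\le r_c$ at the seam $c=im$, he takes $c'=c-s'$ for $k$ rounds, arriving at level $(i-1)m$. In each of these rounds, $r_{c-1}=r_{c'}=r$, where $r=q^{i-1}$. The gap starts at no more than $qr\le2r$. By (10), throughout the phase,
$$E\le\big(2+k(\Delta+11)\big)r\le14k\Delta\,r\le\rho r/4 .$$
So the position stays good.

Unless he captures the robber earlier, the cop reaches level $0$ after finitely many rounds. There Case 2 is impossible. Hence $G$ is cop-win.

### 6.4 The remaining speeds

Suppose that $s<1100\Delta$ or $s=\infty$. Then $M\le1100^2(s'+\rho)$. Every graph of radius at most $s'+\rho$ is cop-win, since the cop can start at a centre and capture on his first move.

If $s'+\rho\ge2$, take the square grid on $\{-n,\dots,n\}^2$, where $n=\lfloor(s'+\rho)/2\rfloor$. It has radius $2n$, and its four corners give $\delta\ge2n$. If $s'+\rho=1$, take a 4-cycle with an added universal vertex, which has radius $1$ and $\delta=1$.

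Both graphs are planar, have maximum degree at most $4$, and satisfy $\delta\ge(s'+\rho)/2\ge10^{-7}M$. This completes the proof of Theorem 1(b). ∎
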